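\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bZ{{\mathbb Z}}
\def\del{{\partial}}
\def\lk{{\mathrm{lk}}}
\def\coker{{\mathrm{coker}\,}}

\begin{document}

\title{Alternating augmentations and ribbon minimal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} We show that every link in $S^3$ becomes minimal under ribbon concordance after the addition of a single unknot, whose linking numbers with the given components may be prescribed arbitrarily. The enlarged link can be chosen alternating, fibered, and hyperbolic. This proves a conjecture of Dunkerley and answers the question that accompanies it. The proof combines a determinant criterion for minimality with a sieve applied to the spanning tree polynomial of a Tait graph.

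\medskip

\noindent {\bf MSC classes:} 05C31, 11N32, 57K10, 57K18

\section{Introduction.}

\begin{center}
{\em ``Are there any knots $K$ such that any link $L$ containing $K$\\ is not ribbon concordance minimal?''} -- Gary Dunkerley
\end{center}

A concordance from an oriented link $J \subset S^3 \times \{0\}$ to an oriented link $K \subset S^3 \times \{1\}$ is a smoothly embedded union of disjoint annuli in $S^3 \times [0,1]$, each joining a component of $J$ to a component of $K$. It is {\em ribbon} if the height function on it is Morse with no local maxima, and in that case we write $J \le K$. The link $K$ is {\em ribbon minimal} if $J \le K$ implies that $J$ is isotopic to $K$.

Gordon introduced this relation for knots \cite{gordon}, Agol proved that it is a partial order on them \cite{agol}, and Dunkerley studied the corresponding order on links \cite{dunkerley}. The ribbon minimal knots include the torus knots \cite{gordon}, the tight fibered knots \cite{baker}, and the special alternating knots \cite{bg}.

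Dunkerley conjectured that some knot that is not ribbon minimal occurs as a component of a ribbon minimal link \cite[Conjecture 7.6]{dunkerley}. The question quoted above asks whether some knot never does \cite[Question 7.7]{dunkerley}. We settle both by showing that ribbon minimality places no restriction on proper sublinks.

\begin{thm}
\label{t: main}
Let $L = L_1 \cup \cdots \cup L_\ell$ be an oriented link in $S^3$, and let $\lambda_1,\dots,\lambda_\ell$ be integers. There is an oriented unknot $U$ in the complement of $L$ such that $\lk(U,L_i) = \lambda_i$ for all $i$ and $L \cup U$ is ribbon minimal. Moreover, there are infinitely many such links $L \cup U$ that are alternating, fibered, and hyperbolic.
\end{thm}

\begin{cor}
\label{c: knots}
Every knot is a component of a ribbon minimal two-component alternating link with linking number zero. In particular, Dunkerley's conjecture holds, and the answer to the opening question is no. \qed
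\end{cor}

Blair proved that the addition of one unknot can make any link alternating \cite{blair}. We use a version of that idea for closed braids, arranged so as to leave many twisting parameters free. We then choose the parameters to meet the following criterion.

\begin{thm}
\label{t: criterion}
Suppose that $K$ is a fibered alternating link, $J \le K$, and $J$ is not isotopic to $K$. Then $\det(K) = m^2 \det(J)$ for an odd integer $m \ge 3$. Consequently, a fibered alternating link is ribbon minimal if its determinant is not divisible by the square of an odd prime.
\end{thm}

\noindent
For knots, the ingredients of Theorem \ref{t: criterion} are known. They are Gordon's rigidity lemmas \cite[Section 3]{gordon} and Zemke's theorem on knot Floer homology \cite{zemke}, and Boninger and Greene used them together to study ribbon concordances to alternating knots \cite{bg}. Our proof carries that line of argument over to links. The new content of Theorem \ref{t: main} is that the criterion can be met with the sublink and the linking numbers fixed in advance. We do not address whether $J \le K$ with $K$ alternating always forces $J$ to be alternating.

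For a small example, take the closure of the $4$-braid
\[
\sigma_1^3 \sigma_2^{-3} \cdot \sigma_3 \sigma_2^{-1} \sigma_1^2 \sigma_2^{-1} \sigma_3 .
\]
Its components are an unknot and the square knot, which is ribbon and so is not ribbon minimal. The link is alternating and fibered, and its determinant is $146 = 2 \cdot 73$, so it is ribbon minimal.

\medskip

\noindent
{\bf Organization.}
Section \ref{s: criterion} proves Theorem \ref{t: criterion}. Section \ref{s: braids} constructs a family of alternating links containing $L$ and expresses their determinants as the values of one polynomial. Section \ref{s: sieve} supplies the arithmetic needed to choose among those values, and Section \ref{s: proof} deduces Theorem \ref{t: main}.

\medskip

\noindent
{\bf Conventions.}
A positive integer is {\em admissible} if it is not divisible by the square of an odd prime. A polynomial is {\em multi-affine} if it has degree at most one in each variable. We write $\Delta_L$ for the one-variable Alexander polynomial, so that $\det(L) = |\Delta_L(-1)|$.

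\section{Predecessors of fibered alternating links.}
\label{s: criterion}

Let $K$ be a fibered link, and fix a ribbon concordance from $J$ to $K$. Denote its exterior by $W$ and the exteriors of the two links by $X_J$ and $X_K$. Both inclusions into $W$ induce isomorphisms on homology.

If the concordance has $r$ local minima, then it has $r$ saddles. As in \cite[Lemma 3.1]{gordon}, $W$ is obtained from $X_J \times I$ by attaching $r$ $1$-handles and $r$ $2$-handles. Dually, it is obtained from $X_K \times I$ by attaching $r$ $2$-handles and $r$ $3$-handles.

Let a tilde denote the infinite cyclic cover determined by sending each oriented meridian to $1$, and set $\Lambda = \bZ[t^{\pm 1}]$. The cellular chain complex of $(\widetilde W, \widetilde X_J)$ consists of a single $r \times r$ matrix $A(t)$ over $\Lambda$, mapping degree $2$ to degree $1$. That of $(\widetilde W, \widetilde X_K)$ consists of the matrix $\pm A(t^{-1})^T$, mapping degree $3$ to degree $2$. Put $f(t) = \det A(t)$. Since $H_*(W,X_J) = 0$, we have $f(1) = \pm 1$.

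The first Lemma is a form of the Fox--Milnor condition.

\begin{lem}
\label{l: factor}
Up to a unit in $\Lambda$, we have $\Delta_K(t) = f(t) f(t^{-1}) \Delta_J(t)$.
\end{lem}

\begin{proof}
The matrix $A(t)$ is injective, so the exact sequence of $(\widetilde W,\widetilde X_J)$ gives an isomorphism $H_2(\widetilde X_J) \cong H_2(\widetilde W)$ and an exact sequence
\[
0 \to H_1(\widetilde X_J) \to H_1(\widetilde W) \to \coker A(t) \to 0.
\]
The space $\widetilde X_K$ is homotopy equivalent to the fiber. Hence $H_2(\widetilde X_K) = 0$, the module $H_1(\widetilde X_K)$ is $\Lambda$-torsion, and we have an exact sequence
\[
0 \to H_2(\widetilde W) \to \coker A(t^{-1})^T \to H_1(\widetilde X_K) \to H_1(\widetilde W) \to 0.
\]
Thus $H_2(\widetilde W)$ is $\Lambda$-torsion. It is also torsion-free, because $X_J$ is homotopy equivalent to a $2$-complex, so it vanishes. Orders of torsion modules multiply in short exact sequences, and the formula follows.
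\end{proof}

The second Lemma adapts \cite[Lemmas 3.1 and 3.2]{gordon} to links.

\begin{lem}
\label{l: rigid}
If $f$ is a unit in $\Lambda$, then $J$ is isotopic to $K$.
\end{lem}

\begin{proof}
The hypothesis makes $A(t)$ invertible, so $\widetilde X_K \to \widetilde W$ induces an isomorphism on homology. By Stallings's theorem, it induces an isomorphism on each lower central quotient of the fundamental group \cite{stallings:homology}. The group $\pi_1(\widetilde X_K)$ is free, hence residually nilpotent, so it injects into $\pi_1(\widetilde W)$. The map $\pi_1(X_K) \to \pi_1(W)$ is therefore injective. The dual handle decomposition shows that it is surjective.

The group $\pi_1(W)$ is obtained from $\pi_1(X_J)$ by adjoining $r$ generators and $r$ relations, whose matrix of exponent sums $A(1)$ is nonsingular. By the theorem of Gerstenhaber and Rothaus, every finite-dimensional unitary representation of $\pi_1(X_J)$ extends over $\pi_1(W)$ \cite{gr}. As $\pi_1(X_J)$ is residually finite \cite{hempel}, it injects into $\pi_1(W) \cong \pi_1(X_K)$.

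If $K$ is the unknot, then $\pi_1(X_J)$ is cyclic and $J$ is the unknot, so assume otherwise. Both links have nonzero Alexander polynomial, so their exteriors are irreducible. In particular, $X_K$ is aspherical, and its boundary is incompressible.

The part of $\del W$ that runs along the concordance is a product $\del X_K \times I$. Its projection to $\del X_K$ extends to a retraction $W \to X_K$, since $X_K$ is aspherical and $\pi_1(X_K) \cong \pi_1(W)$. The restriction $g: X_J \to X_K$ is injective on fundamental groups. It maps $\del X_J$ to $\del X_K$ by an orientation-preserving homeomorphism that respects oriented meridians, so $\del X_J$ is incompressible as well.

By Waldhausen's theorem, $g$ is homotopic rel boundary to a covering map \cite[Theorem 6.1]{waldhausen}. This covering has one sheet over the boundary, so it is a homeomorphism. It extends to an orientation-preserving homeomorphism of $S^3$ carrying $J$ to $K$ as oriented links.
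\end{proof}

To show that $f$ is a unit, we use knot Floer homology. For an oriented link $L$ with $k$ components, normalize $\Delta_L$ symmetrically and write
\[
(t^{1/2}-t^{-1/2})^{k-1} \Delta_L(t) = \sum_s a_s(L)\, t^s .
\]
Let $h_s(L)$ denote the dimension over $\bZ/2\bZ$ of $\widehat{HFK}(L)$ in Alexander grading $s$. We need the following three facts.

\begin{thm}
\label{t: floer}
For every $s$:
\begin{enumerate}
\item $|a_s(L)| \le h_s(L)$;
\item $|a_s(L)| = h_s(L)$ if $L$ is non-split and alternating;
\item $h_s(J) \le h_s(K)$ if $J \le K$. \qed
\end{enumerate}
\end{thm}

\noindent
The first two are due to Ozsv\'ath and Szab\'o \cite{os:knots}, \cite[Theorem 4.1]{os:alternating}. The third expresses Zemke's theorem that a ribbon concordance induces a grading-preserving injection \cite{zemke}. Zemke states it for knots; for the extensions that cover links, see \cite{kang} and the sutured version in \cite{dlvw}.

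\begin{proof}[Proof of Theorem \ref{t: criterion}]
Set $m = |f(-1)|$. It is odd because $f(1) = \pm 1$, and Lemma \ref{l: factor} gives $\det(K) = m^2 \det(J)$. We must show that $m = 1$ forces $J$ to be isotopic to $K$.

Suppose that $m=1$, and let $k$ be the number of components of $K$. A fibered link is non-split, so Theorem \ref{t: floer} gives $|a_s(J)| \le |a_s(K)|$ for every $s$. The coefficients of $\Delta_K$ alternate in sign \cite{crowell,murasugi}. Evaluating at $t=-1$, we obtain
\[
\sum_s |a_s(K)| = 2^{k-1} \det(K) = 2^{k-1} \det(J) \le \sum_s |a_s(J)|.
\]
Hence $|a_s(J)| = |a_s(K)|$ for every $s$, and $\Delta_J$ and $\Delta_K$ have the same span. By Lemma \ref{l: factor}, $f$ is a monomial. Since $f(1) = \pm 1$, it is a unit, and Lemma \ref{l: rigid} applies.
\end{proof}

\section{Alternating augmentations.}
\label{s: braids}

Present $L$ as the closure of a braid word $\beta$ on $n \ge 3$ strands. By inserting cancelling pairs of letters, arrange that each component $L_i$ occupies the first position after some initial segment of $\beta$, and the second position after some initial segment.

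In the braid group on $n+1$ strands, set
\[
\tau_j = \sigma_j^{(-1)^{j+1}}, \qquad R = \tau_1 \tau_2 \cdots \tau_n, \qquad \overline R = \tau_n \cdots \tau_2 \tau_1.
\]
The closure of any positive word in the $\tau_j$ is an alternating diagram. We call $R$ and $\overline R$ {\em sweeps}. The word $R$ carries the strand in position $1$ to position $n+1$, and $\overline R$ carries it back.

Replace each letter $\sigma_j^\epsilon$ of $\beta$ by the block
\[
R \, \tau_j \, \overline R \quad \text{if } \epsilon = (-1)^{j+1}, \qquad\qquad R \, \overline R \, \tau_{j+1} \quad \text{if } \epsilon = (-1)^j .
\]
Between these blocks, insert three {\em blank} blocks $R \overline R R \overline R$ for each $i$, and mark one letter in each, as follows.
\begin{itemize}
\item Insert one where $L_i$ occupies the first position of $\beta$. Mark the letter $\tau_1$ in its third sweep, and call it $e_i$.
\item Insert two where $L_i$ occupies the second position of $\beta$. Mark the letter $\tau_2$ in the third sweep of each, and call them $e_i'$ and $e_i''$.
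\end{itemize}
Let $w$ denote the resulting word, read cyclically, and let $E$ be the set of its letters that belong to sweeps. Any two consecutive sweeps are separated by at most one letter. Partition $E = E_+ \sqcup E_-$, where $E_+$ consists of the letters $\tau_j$ with $j$ odd, which are the positive crossings in $E$.

For a tuple ${\bf x} = (x_e)_{e \in E}$ of positive odd integers, raise each letter $e \in E$ to the power $x_e$. Let $D({\bf x})$ be the closure of this word, and let $K({\bf x})$ be the link that it presents.

The strand that starts in position $1$ returns there after each block, so it closes up to an unknot $U$. It takes part in exactly the crossings that come from $E$. Each remaining letter occurs with this strand either in position $n+1$ or in position $1$, and it becomes the original letter of $\beta$ once the strand is erased. Therefore $K({\bf x}) = L \cup U$.

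Write $x_i,y_i,z_i$ for the exponents of $e_i,e_i',e_i''$. These three letters are crossings between $U$ and $L_i$, so
\begin{equation}
\label{e: linking}
2 \, \lk(U,L_i) = x_i - y_i - z_i + s_i,
\end{equation}
where $s_i$ is a signed sum of exponents of unmarked letters. By parity, $s_i$ is odd.

The $n+1$ concentric circles of the closed braid divide the sphere into {\em columns} $0,\dots,n+1$, with the crossings $\tau_j$ lying in column $j$. The two extreme columns are single regions of the diagram. Each other column $j$ is cut into regions by the letters $\tau_j$.

\begin{prop}
\label{p: geometry}
The diagram $D({\bf x})$ is reduced and alternating, and $K({\bf x})$ is fibered and hyperbolic.
\end{prop}

\begin{proof}
Every generator occurs in the word, always with the same sign, so $K({\bf x})$ is fibered \cite{stallings:fibered}. Every generator occurs at least twice, so the diagram is reduced.

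Suppose that two regions share two edges. They cannot include an extreme column, so they lie in columns $j$ and $j+1$ with $1 \le j < n$. The intervals that they occupy along the circle between these columns must then cover that circle. It follows that the cyclic subword formed by the letters $\tau_j$ and $\tau_{j+1}$ has the form $\tau_j^a \tau_{j+1}^b$. This is impossible, since $w$ contains $R \overline R R \overline R$.

Hence the diagram is prime. By Menasco's theorems, $K({\bf x})$ is hyperbolic unless it is a $(2,q)$ torus link \cite{menasco}. With either orientation, such a link has a reduced alternating diagram whose crossings all have the same sign, whereas $D({\bf x})$ has crossings of both signs. This contradicts the invariance of the crossing number and writhe of connected, reduced, alternating diagrams; see, for instance, \cite[Theorem 1.2]{greene}.
\end{proof}

Shade the odd columns, and let $G$ be the Tait graph of the closure of $w$ whose vertices are the shaded regions. Its edges are the letters of $w$. A letter $\tau_j$ with $j$ odd joins the regions before and after it in column $j$. A letter $\tau_j$ with $j$ even joins the regions beside it in columns $j-1$ and $j+1$.

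The Tait graph of $D({\bf x})$ is obtained from $G$ by replacing each $e \in E_+$ with a path of length $x_e$ and each $e \in E_-$ with $x_e$ parallel edges. The determinant of a link with a connected alternating diagram is the number of spanning trees in its Tait graph \cite{crowell}. Thus $\det(K({\bf x})) = P({\bf x})$, where
\begin{equation}
\label{e: trees}
P({\bf x}) = \sum_T \; \prod_{e \in E_+ \setminus T} x_e \prod_{e \in E_- \cap T} x_e
\end{equation}
and $T$ runs over the spanning trees of $G$. The polynomial $P$ is multi-affine and has non-negative coefficients.

\begin{prop}
\label{p: monomial}
Some monomial divisible by $\prod_i x_i y_i z_i$ occurs in $P$ with coefficient $1$.
\end{prop}

\begin{proof}
Let $G'$ be the spanning subgraph of $G$ with edge set $E \setminus \{e_1,\dots,e_\ell\}$. We first show that $G'$ is connected.

Consecutive letters of a sweep share a vertex, and $e_i$ is the first letter of its sweep. Hence the edges that any one sweep contributes to $G'$ form a connected subgraph.

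Now consider two consecutive sweeps. If no letter $\tau_3$ separates them, then their letters $\tau_3$ share a vertex in column $3$. If one does, then neither sweep is the third sweep of a blank block. In that case their letters $\tau_1$ both belong to $G'$, and they share a vertex in column $1$. Thus all edges of $G'$ lie in one component.

It remains to see that no vertex of $G'$ is isolated. If column $n+1$ is shaded, then it meets the letter $\tau_n$ of every sweep. Any other vertex lies between two consecutive letters $\tau_j$ in an odd column $j$, and at least one of them belongs to $E$. This suffices unless that letter is some $e_i$. The region before $e_i$ meets the last letter of the preceding sweep, and the region after $e_i$ meets the letter $\tau_2$ that follows it. Both letters are edges of $G'$, so $G'$ is connected.

The edges $e_i'$ and $e_i''$, for $1 \le i \le \ell$, join column $1$ to column $3$ and have pairwise distinct endpoints in column $1$. They therefore form a forest, which extends to a spanning tree $T_0$ of $G'$. The term of \eqref{e: trees} indexed by $T_0$ is divisible by every marked variable. The term indexed by a tree $T$ determines $T \cap E$. If $T \cap E = T_0$, then $T = T_0$, so no other tree contributes the same monomial.
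\end{proof}

\section{Admissible values.}
\label{s: sieve}

We use Dirichlet's theorem in the following form. If $u$ and $v$ are positive integers with greatest common divisor $d$, then for infinitely many $j \ge 0$ we have
\begin{equation}
\label{e: dirichlet}
u + jv = d \cdot q, \qquad q > d \text{ prime}.
\end{equation}

\begin{lem}
\label{l: affine}
Let $F$ be a multi-affine polynomial with non-negative integer coefficients, one of which is $1$. Then $F$ takes an admissible value at some tuple of positive odd integers.
\end{lem}

\begin{proof}
We prove the following statement by induction on the number $r$ of variables. The Lemma is the case $M = 2$ and ${\bf a} = (1,\dots,1)$.

\smallskip

{\em Let $F \ne 0$ be multi-affine with non-negative integer coefficients. Let $M$ be a positive integer divisible by every prime that divides all coefficients of $F$, and let ${\bf a} \in \bZ^r$. Then there is a tuple ${\bf x} \equiv {\bf a} \pmod M$ of positive integers such that $p^2 \nmid F({\bf x})$ for every prime $p \nmid M$.}

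\smallskip

The case $r=0$ is immediate. For $r>0$, write $F = A + B x_r$, where $A$ and $B$ do not involve $x_r$. If $B = 0$, apply the induction hypothesis to $A$.

Otherwise, let $S$ be the finite set of primes that divide all coefficients of $B$ but do not divide $M$, and set $M' = M \prod_{p \in S} p$. For $p \in S$, the reduction of $F$ modulo $p$ is a nonzero multi-affine polynomial, so it is nonzero at some point of $\{0,1\}^r$. By the Chinese remainder theorem, there is a tuple ${\bf a}' \equiv {\bf a} \pmod M$ of positive integers such that no prime in $S$ divides $F({\bf a}')$.

The induction hypothesis for $B$ and $M'$ gives positive integers $x_k \equiv a_k' \pmod {M'}$, for $k<r$, at which $B$ takes a value $b>0$ with $p^2 \nmid b$ for all $p \nmid M'$. Set $x_r = a_r' + jM'$. Then $F({\bf x}) = u + jv$ with $u > 0$ and $v = bM'$. Choose $j$ as in \eqref{e: dirichlet}.

If $p \nmid M'$, then $p^2 \nmid v$, so $p^2 \nmid d$, and hence $p^2 \nmid F({\bf x})$. If $p \in S$, then $F({\bf x}) \equiv F({\bf a}') \not\equiv 0 \pmod p$. This completes the induction.
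\end{proof}

Holding a linking number fixed ties two exponents together, so we also need the values of quadratic polynomials. The next Lemma is the classical sieve for square-free values, which goes back to Nagell \cite{nagell}.

\begin{lem}
\label{l: quadratic}
Let $g \in \bZ[y]$ be a quadratic polynomial with admissible leading coefficient $C$ and discriminant $\delta \ne 0$. Then $g(y)$ is admissible for infinitely many positive odd integers $y$.
\end{lem}

\begin{proof}
Put $h(j) = g(2j+1)$. The second difference of $h$ is $8C$, so for no odd prime $p$ does $h$ vanish identically modulo $p^2$. If $p \nmid 2C\delta$, then $h$ has at most two roots modulo $p^2$.

Fix an integer $Y > 4$ that exceeds every prime factor of $2C\delta$, and let $N$ be the product of the squares of the odd primes $p \le Y$. Choose $j_0 \ge 0$ so that none of these squares divides $h(j_0)$, and so large that $h(j) > 0$ for all $j \ge j_0$.

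Consider the integers $j = j_0 + Nk$ with $0 \le k < X$. For them we have $h(j) \le c^2X^2$, where $c$ does not depend on $X$. If $h(j)$ is not admissible, then it is divisible by $p^2$ for some prime $p$ with $Y < p \le cX$. The number of such $k$ is at most
\[
\sum_{Y < p \le cX} \left( \frac{2X}{p^2} + 2 \right) \le \frac{2X}{Y} + O\!\left( \frac{X}{\log X} \right).
\]
For large $X$, at least half of the values of $k$ therefore give admissible values of $h$.
\end{proof}

\begin{lem}
\label{l: triple}
Let $Q(x,y,z)$ be a multi-affine polynomial with non-negative integer coefficients in which the coefficient $b$ of $xyz$ is admissible. Let $c$ be an odd integer. Then there are infinitely many triples of positive odd integers with $x - y - z = c$ for which $Q(x,y,z)$ is admissible.
\end{lem}

\begin{proof}
Write $Q = C(z)\,xy + A_1(z)\,x + A_2(z)\,y + A_0(z)$, where $C(z) = bz + b'$ and each $A_k$ has degree at most one. Substituting $x = y+z+c$ gives
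\[
g_z(y) = C y^2 + \big( (z+c)\,C + A_1 + A_2 \big) y + \big( (z+c) A_1 + A_0 \big).
\]
The discriminant of $g_z$ is a polynomial in $z$ with leading term $b^2 z^4$, so it is nonzero for all large $z$.

We have $C(2j+1) = (b+b') + 2bj$, and every divisor of $2b$ is admissible. By \eqref{e: dirichlet}, $C(z)$ is admissible for infinitely many positive odd $z$. Fix such a $z$ for which the discriminant is nonzero, and apply Lemma \ref{l: quadratic} to $g_z$. For each sufficiently large $y$ that it provides, $x = y+z+c$ is positive and odd.
\end{proof}

\section{Proof of the main theorem.}
\label{s: proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
Form the links $K({\bf x}) = L \cup U$ and the polynomial $P$ of Section \ref{s: braids}. For $0 \le i \le \ell$, let $P_i$ be the coefficient of $\prod_{k > i} x_k y_k z_k$ in $P$. This is a multi-affine polynomial with non-negative coefficients in the unmarked variables and the variables $x_k,y_k,z_k$ with $k \le i$. We have $P_\ell = P$, and $P_{i-1}$ is the coefficient of $x_iy_iz_i$ in $P_i$.

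By Proposition \ref{p: monomial}, some coefficient of $P_0$ equals $1$. Lemma \ref{l: affine} provides positive odd values of the unmarked variables at which $P_0$ is admissible. These values determine the odd integers $s_i$ in \eqref{e: linking}.

Suppose that we have also chosen $x_k,y_k,z_k$ for all $k<i$, in such a way that $P_{i-1}$ is admissible. Then $P_i$ becomes a polynomial in $x_i,y_i,z_i$ that satisfies the hypothesis of Lemma \ref{l: triple}. We may therefore choose positive odd values of these variables, in infinitely many ways, so that $P_i$ is admissible and
\[
x_i - y_i - z_i = 2\lambda_i - s_i .
\]

After $\ell$ steps we obtain a tuple ${\bf x}$ for which $\det(K({\bf x})) = P({\bf x})$ is admissible. By \eqref{e: linking}, we have $\lk(U,L_i) = \lambda_i$ for all $i$. The link $K({\bf x})$ is alternating, fibered, and hyperbolic by Proposition \ref{p: geometry}, and it is ribbon minimal by Theorem \ref{t: criterion}.

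Finally, $P({\bf x}) \ge x_\ell y_\ell z_\ell$, so the infinitely many choices available at the last step give links of unbounded determinant.
\end{proof}

\end{document}
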